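\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{defn}[teo]{Definition}
\newtheorem{exmp}[teo]{Example}
\numberwithin{equation}{section}

\title[The possible regimes of strong local survival]
{The possible regimes of strong local survival\\ for branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertacchi and Zucca showed that a continuous-time branching random walk may lose strong local survival, and then regain it, as its reproduction parameter $\lambda$ grows. We determine all the ways in which this can happen. A set $S\subseteq(0,\infty)$ is the set of parameters with strong local survival of some irreducible branching random walk with bounded rates if and only if $S$ is bounded away from $0$ and $\overline S\setminus S$ is countable. We also solve the problem for the edge-breeding process on graphs, and on trees, with any given bound on the degrees. On every connected, locally finite graph, global and local survival have the same probability when $\lambda\ge\sqrt2/3$. This constant is optimal. Between the local critical parameter and $\sqrt2/3$, the set where local survival is not strong can be any countable union of intervals and points, even on a tree with degrees at most $3$.
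\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A continuous-time branching random walk (BRW) describes a population living on an at most countable set $X$. Particles die at rate $1$, and a particle at $x$ places children at $y$ at rate $\lambda k_{xy}$, where the matrix $K=(k_{xy})$ is fixed and $\lambda>0$ is a parameter. The basic case is the edge-breeding BRW, where $K$ is the adjacency matrix of a graph (see for instance \cite{PS}). The population survives globally if it never disappears, and locally if it keeps returning to a fixed site. When local survival has positive probability, it is called strong if it is as likely as global survival, and non-strong otherwise (see \cite{BZ14,GMPV,MV,Mu}).

Both survival probabilities are nondecreasing in $\lambda$, so there are a global and a local critical parameter $\lambda_w\le\lambda_s$. Bertacchi and Zucca \cite[Example 4.2]{BZ14} discovered that strong local survival has no such threshold. They added a loop with a large rate to the homogeneous tree $\T_d$ and obtained a BRW with $\lambda_s<1/d$ whose local survival is non-strong exactly for $\lambda\in(1/d,1/(2\sqrt{d-1})]$. This example later became part of a general theory of local modifications \cite{BZ17,BZ25,BZ26}. For the contact process a similar phenomenon had been found by Salzano and Schonmann \cite{SS97}, who gave graphs on which complete convergence holds in any number of separated intervals.

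Monotonicity does hold under additional assumptions. It holds for quasi-transitive BRWs \cite[Corollary 3.6]{BZ14} and, by a theorem of Hutchcroft \cite{Hu}, when the law of the number of children is the same at all sites. More generally, strong local survival persists when $\lambda$ is increased from a value at which the survival probabilities are bounded away from zero \cite{BZ24}. To our knowledge, no description of the possible regimes was available without such assumptions.

In this paper we give this description. For bounded rates, Theorem~\ref{th:general} lists all the ways in which the half-line can be divided into extinction, pure global survival, non-strong local survival and strong local survival. In particular, the strong local survival regimes are exactly the sets obtained by deleting countably many points from a closed subset of $\R$ contained in $(0,\infty)$ (Corollary~\ref{cor:general}).

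On a graph there are no rates to adjust, and a new obstruction appears. Theorem~\ref{th:threshold} shows that, on every graph, global survival almost surely implies local survival when $\lambda\ge\sqrt2/3$. Theorem~\ref{th:graphs} shows that this is the only new obstruction, apart from the obvious lower bounds on $\lambda_s$. Thus the non-strong regimes of graphs with degrees at most $d$ are exactly the countable unions of intervals contained in $(1/d,\sqrt2/3)$. For trees the range is $(1/(2\sqrt{d-1}),\sqrt2/3)$. For instance, there is a tree with degrees at most $3$ on which, for $1/(2\sqrt2)<\lambda<\sqrt2/3$, local survival is strong if and only if $\lambda$ is irrational. The same statement with ``rational'' fails for every BRW (Example~\ref{ex:irrational}).

Our constructions join infinitely many trees along a ray, each tree being responsible for a short interval or for a single value of $\lambda$. Joining different trees in order to produce several transitions is an idea of \cite{SS97,SS99}. To tune the trees to a prescribed $\lambda$ we adapt the greedy construction of Shearer \cite{Sh} for limit points of spectral radii, so that it respects a bound on the degrees (see \cite{AW,Do} for related results on spectral radii under such a bound). Strong local survival is enforced by finite supercritical subgraphs, as with the seeds of \cite{GMPV}. The constant $\sqrt2/3$ is the reciprocal of the spectral radius of three rays with a common origin, which is a known threshold in spectral graph theory \cite{WN}.

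The paper is organized as follows. Section~\ref{sec:basic} fixes the notation and collects the tools. Section~\ref{sec:results} states the results, for general rates in Section~\ref{subsec:general} and for graphs in Section~\ref{subsec:graphs}. Section~\ref{sec:examples} presents the building blocks and some examples. The remaining proofs are in Section~\ref{sec:proofs}.

\section{Basic definitions and preliminaries}\label{sec:basic}

\subsection{Continuous-time branching random walks}

Throughout, $K$ is a nonzero, nonnegative, \emph{irreducible} matrix indexed by $X$, with $k(x):=\sum_yk_{xy}<\infty$ for all $x$. We write $(X,K)$, or just $X$, for the corresponding family of BRWs, and $Kf(x):=\sum_yk_{xy}f(y)$. The rates are \emph{bounded} if $\sup_xk(x)<\infty$; this is the setting of \cite{BZ14}. A \emph{graph} is simple, connected and locally finite, and the BRW on a graph is always the edge-breeding one.

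The process starts from one particle. As in \cite{BZ14}, survival refers to the discrete-time counterpart $\{\eta_n\}_{n\in\N}$, where $\eta_n(y)$ counts the particles of generation $n$ born at $y$. Every generation is finite. \emph{Global survival} is the event that infinitely many particles are born, and \emph{local survival} is the event that infinitely many are born at a given site. By irreducibility, the choice of this site is irrelevant up to null sets. We denote by $v(x)$ and $w(x)$ the probabilities of global and of local survival starting from $x$. In the notation of \cite{BZ14}, $v=\mathbf 1-\bar{\mathbf q}$ and $w=\mathbf 1-\mathbf q(\cdot,y)$.

The \emph{weight} of a walk $x_0,\dots,x_n$ is $\prod_{i<n}\lambda k_{x_ix_{i+1}}$. For $y\in A\subseteq X$, let $\Phi_A(x,y)$ be the total weight of the walks of positive length from $x$ to $y$ with no intermediate vertex in $A$. If the process starts at $x\notin A$, this is the expected number of particles at $y$ with no ancestor in $A$. If $g$ is positive and $\lambda Kg\le g$, then by iteration
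\begin{equation}\label{eq:stop}
\sum_{y\in A}\Phi_A(x,y)g(y)\le g(x).
\end{equation}

\subsection{Survival probabilities}

We use the following known facts (see \cite{BZ09}, \cite[Sections 2 and 3.1]{BZ14} and \cite[Section 2]{BZ26}).
\begin{enumerate}[(F1)]
\item The functions $v$ and $w$ do not decrease when sites are added or the rates $\lambda k_{xy}$ are increased. They take values in $[0,1)$ and solve
\begin{equation}\label{eq:fixed}
\lambda Ku=\frac{u}{1-u}.
\end{equation}
Consequently each of $v$, $w$, $v-w$ is either identically zero or everywhere positive.
\item If a nonzero $u\colon X\to[0,1)$ satisfies $\lambda Ku\ge u/(1-u)$, then $v>0$.
\item Fix $o\in X$ and let $\lambda_s:=1/\limsup_n(k^{(n)}_{oo})^{1/n}$, where $k^{(n)}_{xy}$ are the entries of $K^n$. Then $w>0$ if and only if $\lambda>\lambda_s$, if and only if $\Phi_{\{o\}}(o,o)>1$. On a graph with bounded degrees, $1/\lambda_s$ is the norm of $K$ on $\ell^2(X)$.
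\end{enumerate}
We set $\lambda_w:=\inf\{\lambda\colon v>0\}$, so that $1/\sup_xk(x)\le\lambda_w\le\lambda_s<\infty$. Note that
\begin{equation}\label{eq:super}
\lambda\le\lambda_s\iff\text{there is a positive function $g$ with }\lambda Kg\le g.
\end{equation}
Indeed, one implication follows from \eqref{eq:stop} and (F3). For the other take $g(o):=1$ and $g(x):=\Phi_{\{o\}}(x,o)$ for $x\ne o$.

\begin{defn}
The \emph{strong regime}, the \emph{non-strong regime} and the \emph{discrepancy set} of $(X,K)$ are, respectively,
\[
\cS:=\{\lambda>0\colon v=w>0\},\qquad
\cN:=\{\lambda>0\colon v>w>0\},\qquad
\cD:=\{\lambda>0\colon v>w\}.
\]
\end{defn}

Thus $\cS=(\lambda_s,\infty)\setminus\cD$ and $\cN=(\lambda_s,\infty)\cap\cD$. There is pure global survival on $(0,\lambda_s]\cap\cD$ and extinction on $(0,\lambda_s]\setminus\cD$. Hence $\lambda_s$ and $\cD$ determine the whole phase diagram.

The next lemma is known (see \cite[Theorem 3.3]{BZ14} and \cite[Theorem 4.1]{BBHZ}); we include its short proof.

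\begin{lem}\label{lem:criteria}
Fix $o\in X$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\lambda\in\cD$.
\item Starting from some $x\ne o$, with positive probability the process survives globally and never visits $o$.
\item $v>0$ and $\inf_xw(x)/v(x)=0$.
\end{enumerate}
Moreover, if $\inf_{x\in A}w(x)>0$, then local survival holds almost surely on the event that infinitely many particles are born in $A$.
\end{lem}

\subsection{An auxiliary random walk}\label{subsec:walk}

If $u$ is a positive solution of \eqref{eq:fixed}, then
\[
P^u(x,y):=\lambda(1-u(x))\,k_{xy}\,\frac{u(y)}{u(x)}
\]
is a stochastic matrix. Suppose that $\lambda\in\cD$. Put $g:=w$ if $w>0$; otherwise let $g$ be as in \eqref{eq:super}. In both cases $\lambda Kg\le g/(1-w)$, so the positive function $r:=g/v$ satisfies
\begin{equation}\label{eq:ratio}
P^vr(x)\le\frac{1-v(x)}{1-w(x)}\,r(x)<r(x)\qquad\text{for all }x\in X.
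\end{equation}
Positive superharmonic functions of an irreducible recurrent chain are constant. Therefore $P^v$ is transient whenever $\lambda\in\cD$. When $w>0$, \eqref{eq:ratio} can be read as a form of the maximum principle of \cite{BZ14}.

On a graph, $P^u$ is the random walk with conductances $c(x,y)=\lambda u(x)u(y)\le\lambda$, and the total conductance at $x$ is $\pi(x)=u(x)^2/(1-u(x))$. We need three facts about networks (see \cite[Chapter 2]{LP}). By Rayleigh's principle, a recurrent graph with bounded conductances is a recurrent network. By the Nash-Williams criterion, a graph is recurrent if some vertex is separated from infinity by infinitely many disjoint edge sets of bounded size. Finally, for $x\ne y$ and every function $h$,
\begin{equation}\label{eq:dirichlet}
\pi(x)\,p(x\to y)\,(h(x)-h(y))^2\le\sum_{\{z,z'\}}c(z,z')(h(z)-h(z'))^2,
\end{equation}
where the sum is over edges and $p(x\to y)$ is the probability that the walk started at $x$ hits $y$ before any return to $x$. On a finite network this is Dirichlet's principle. In general, apply the finite case to the ball of radius $n+1$ around $x$, keep only the trajectories within the ball of radius $n$, and let $n\to\infty$.

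\section{Conditions for strong local survival}\label{sec:results}

\subsection{General rates}\label{subsec:general}

Countable sets may be finite or empty, and single points count as intervals. A subset of $\R$ is then a countable union of intervals if and only if all but countably many of its points are interior.

\begin{teo}\label{th:general}
Let $0<\alpha\le\beta<\infty$ and $D\subseteq(0,\infty)$. There is a BRW with bounded rates such that $\lambda_w=\alpha$, $\lambda_s=\beta$ and $\cD=D$ if and only if $D$ is a countable union of intervals and
\[
(\alpha,\beta]\subseteq D\subseteq[\alpha,\infty).
\]
The BRW can be chosen with nearest-neighbour rates on a tree with degrees at most $3$.
\end{teo}

\begin{cor}\label{cor:general}
A set $S\subseteq(0,\infty)$ is the strong regime of a BRW with bounded rates if and only if $0\notin\overline S$ and $\overline S\setminus S$ is countable, where $\overline S$ is the closure of $S$ in $\R$.
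\end{cor}

\subsection{Graphs and trees}\label{subsec:graphs}

For the edge-breeding process, the discrepancy set is bounded above by a universal constant.

\begin{teo}\label{th:threshold}
On every graph, $v=w$ for all $\lambda\ge\sqrt2/3$.
\end{teo}

In particular, a graph with $\lambda_s\ge\sqrt2/3$ has $\cN=\emptyset$ and $\cS=(\lambda_s,\infty)$. The next theorem covers all other graphs with bounded degrees, and shows that the constant cannot be lowered.

\begin{teo}\label{th:graphs}
Let $d\ge3$, $0<\beta<\sqrt2/3$ and $N\subseteq(0,\infty)$.
\begin{enumerate}[(1)]
\item There is a graph with degrees at most $d$ such that $\lambda_s=\beta$ and $\cN=N$ if and only if $\beta\ge1/d$ and $N$ is a countable union of intervals contained in $(\beta,\sqrt2/3)$.
\item The same holds for trees with degrees at most $d$, with $\beta\ge1/(2\sqrt{d-1})$ in place of $\beta\ge1/d$.
\end{enumerate}
\end{teo}

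\begin{cor}\label{cor:graphs}
Let $d\ge3$. The strong regimes of the graphs with degrees at most $d$ and $\lambda_s<\sqrt2/3$ are exactly the sets $S$ such that $\overline S\setminus S$ is countable and
\[
[\sqrt2/3,\infty)\subseteq S\subseteq(1/d,\infty).
\]
The same holds for trees, with $1/(2\sqrt{d-1})$ in place of $1/d$.
\end{cor}

\begin{rem}\label{rem:unbounded}
A graph with unbounded degrees contains arbitrarily large stars, so $\lambda_s=0$. The proof of Theorem~\ref{th:graphs} shows that the non-strong regimes of such graphs are exactly the countable unions of intervals in $(0,\sqrt2/3)$, and that all of them occur on trees.
\end{rem}

The graphs constructed for Theorem~\ref{th:graphs} have $\lambda_w=\lambda_s$. We do not address the separate question of which pairs $\lambda_w<\lambda_s$ occur on graphs.

\section{Examples}\label{sec:examples}

We first explain how examples can be combined. Let $(H_i,K_i)$, $i\in\N$, be BRWs on disjoint sets, with roots $o_i\in H_i$. Here we also allow the \emph{trivial} choice $H_i=\{o_i\}$, $K_i=0$, for which $\cD(H_i):=\emptyset$. Their \emph{join with rate $c>0$} is the BRW on $X:=\bigcup_iH_i$ with the rates of the $K_i$ and the additional rates $k_{o_io_{i+1}}=k_{o_{i+1}o_i}=c$.

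\begin{pro}\label{pro:join}
The join satisfies $\cD(X)=\bigcup_i\cD(H_i)$.
\end{pro}

A \emph{tree with loops} is a BRW whose matrix is the adjacency matrix of a tree plus a diagonal matrix with entries in $\N$. We regard $k_{xx}$ as the number of loops at $x$, and call $k(x)$ the degree of $x$. The following proposition provides the building blocks.

\begin{pro}\label{pro:blocks}
Let $d\ge3$, $a\in(1/d,\sqrt2/3)$, and let $J$ be an open interval containing $a$. Each of the following properties holds for some tree with loops $H$ with degrees at most $d$:
\begin{enumerate}[(1)]
\item $\cD(H)=\{a\}$;
\item $\cD(H)$ is a neighbourhood of $a$ contained in $J$;
\item $H$ is finite and $\lambda_s(H)\in J$.
\end{enumerate}
In each case $H$ has a root $o$ of degree $1$ and carries a positive function $g$ with
\begin{equation}\label{eq:blockg}
g(o)=1,\qquad aKg\le g,\qquad aKg(o)\le1/3.
\end{equation}
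If $a>1/(2\sqrt{d-1})$, then $H$ can be chosen without loops.
\end{pro}

We call these trees \emph{blocks at $a$} of type (1), (2) and (3). The next example accounts for the pure global phase in Theorem~\ref{th:general}. That a BRW may survive at $\lambda_w$ was shown in \cite[Example 3]{BZ09}.

\begin{exmp}\label{ex:halfline}
Let $0<\alpha\le\beta$ and choose $p\ge q>0$ with $p+q=1/\alpha$ and $2\sqrt{pq}=1/\beta$. For $m\in\{0,4\}$ consider the BRW on $\{1,2,\dots\}$ with rates
\[
k_{n,n+1}=p\Big(\frac{n+1}{n}\Big)^m\quad(n\ge1),\qquad
k_{n,n-1}=q\Big(\frac{n-1}{n}\Big)^m\quad(n\ge2).
\]
We claim that $\lambda_s=\beta$, that $\cD=(\alpha,\beta]$ if $m=0$, and that $\cD=[\alpha,\beta]$ if $m=4$.

The function $g(n):=(q/p)^{(n-1)/2}n^{-m}$ satisfies $\beta Kg(n)=g(n)$ for $n\ge2$, $g(1)=1$ and $\beta Kg(1)=1/2$. Hence $\lambda_s\ge\beta$. Given $\lambda>\beta$, choose $\lambda'\in(\beta,\lambda)$ and $j$ with $2\lambda'\sqrt{pq}\cos(\pi/(j+1))>1$. The BRW with rates $\lambda'p$ and $\lambda'q$ on a segment of $j$ sites survives. Our process dominates it on every segment far enough from $1$. Thus $\inf w>0$, and $\lambda\in\cS$ by Lemma~\ref{lem:criteria}.

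If $\lambda<\alpha$, the expected size of generation $n$, starting from $1$, is at most $(n+1)^m(\lambda/\alpha)^n$, so the process dies out. If $m=4$, then $u(n):=1/(2n^2)$ satisfies
\[
\alpha Ku(n)=\frac{\alpha p(n+1)^2+\alpha q(n-1)^2}{2n^4}\ge u(n)(1+2u(n))\ge\frac{u(n)}{1-u(n)},
\]
so there is global survival for $\lambda\ge\alpha$ by (F2). If $m=0$ and $\lambda=\alpha$, the population is dominated by a critical branching process with geometric offspring law, and dies out. If $m=0$ and $\lambda>\alpha$, take $u(n):=\varepsilon\min(n,j)$. Then $\lambda Ku\ge(\lambda/\alpha)(1-1/j)u$, and (F2) applies when $j$ is large and $\varepsilon$ is small. This proves the claim.
\end{exmp}

We end with two consequences of the results of Section~\ref{sec:results}.

\begin{exmp}\label{ex:irrational}
Let $I:=(1/(2\sqrt2),\sqrt2/3)$. Theorem~\ref{th:graphs}(2), with $d=3$, $\beta=1/(2\sqrt2)$ and $N=I\cap\mathbb Q$, gives a tree on which local survival is strong at the irrational points of $I$ and non-strong at the rational ones. No BRW has the opposite behaviour on a nondegenerate interval, because $\cD$ would have uncountably many non-interior points. (The first paragraph of the proof of Theorem~\ref{th:general} excludes this also for unbounded rates.)
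\end{exmp}

\begin{exmp}
Let $C\subseteq(0,\infty)$ be compact, for instance a Cantor set or a single point. By Corollary~\ref{cor:general} there is a BRW with bounded rates such that $\cS=C$. If $C\subseteq I$, Corollary~\ref{cor:graphs} gives a tree with degrees at most $3$ and $\cS=C\cup[\sqrt2/3,\infty)$.
\end{exmp}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:criteria}]
Clearly each of (2) and (3) implies (1). If the process survives and visits $o$ finitely often, then some particle born after the last generation visiting $o$ has an infinite progeny, which avoids $o$. Hence (1) implies (2).

By L\'evy's zero-one law, the martingales
\[
V_n:=1-\prod_x(1-v(x))^{\eta_n(x)},\qquad W_n:=1-\prod_x(1-w(x))^{\eta_n(x)}
\]
converge almost surely to the indicators of global and of local survival. The map $t\mapsto1-\prod_x(1-tv(x))^{\eta_n(x)}$ is concave on $[0,1]$ and vanishes at $0$. So if $w\ge cv$ for some $c\in(0,1]$, then $W_n\ge cV_n$, and the two indicators agree. Hence (1) implies (3). The last assertion holds because $W_n\ge\inf_Aw$ whenever generation $n$ meets $A$.
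\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:join}]
Starting from $x\in H_i\setminus\{o_i\}$, the probability of surviving without visiting $o_i$ is the same in $H_i$ and in $X$. By Lemma~\ref{lem:criteria}, $\cD(H_i)\subseteq\cD(X)$.

Suppose now that $\lambda\in\cD(X)$ belongs to no $\cD(H_i)$. Let $v,w,g$ and $r=g/v$ refer to $X$, as in Section~\ref{subsec:walk}. We claim that $r\ge r(o_i)$ on $H_i$.

Start from $x\in H_i\setminus\{o_i\}$ and freeze the particles born at $o_i$. Let $\xi\le\infty$ be the number of frozen particles. On $\{\xi<\infty\}$ this modified process is almost surely finite. Otherwise some particle would have an infinite progeny avoiding $o_i$, which has probability zero since $\lambda\notin\cD(H_i)$. On $\{\xi=\infty\}$ there is local survival. Releasing the frozen particles, we obtain $v(x)=\psi(v(o_i))$ and $w(x)=\psi(w(o_i))$, where
\[
\psi(t):=\pr(\xi=\infty)+\E\big[1-(1-t)^\xi;\,\xi<\infty\big].
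\]
Since $\psi$ is nonnegative and concave, $\psi(t)/t$ is nonincreasing. This gives the claim when $g=w>0$. When $w=0$, \eqref{eq:stop} gives $g(x)\ge\E[\xi]g(o_i)$, while $v(x)\le\E[\xi]v(o_i)$, and the claim follows again.

By \eqref{eq:ratio}, $\sum_yk_{o_iy}v(y)(r(y)-r(o_i))<0$. Dropping the nonnegative terms with $y\in H_i$, we get
\[
\sum_{j\in\N\colon|j-i|=1}v(o_i)v(o_j)\,(r(o_j)-r(o_i))<0\qquad\text{for all }i\in\N.
\]
Thus $i\mapsto r(o_i)$ is positive and strictly superharmonic on the network $\N$ with conductances $v(o_i)v(o_{i+1})\le1$. This network is recurrent, a contradiction.
\end{proof}

Proposition~\ref{pro:blocks} requires a technical lemma. Fix $d$ and $a$ as in the proposition, and allow loops only when $a\le1/(2\sqrt{d-1})$. Put $\rho:=1/a$ and define $\theta\in(0,1)$ by $\theta+1/\theta=\rho$. Since $3/\sqrt2<\rho<d$ and $a=\theta/(1+\theta^2)$, we have
\begin{equation}\label{eq:theta}
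\theta^2<1/2,\qquad 3a\theta<1,\qquad a<\theta<2a.
\end{equation}

A \emph{bush} is a finite rooted tree, with loops if they are allowed, in which the number of children plus the number of loops is at most $d-1$ at each vertex. Its \emph{value} is $\sum_{n\ge0}a^{n+1}k^{(n)}_{oo}$, where $o$ is the root. The empty bush has value $0$. Let $s$ be the number of loops at the root plus the sum of the values of the bushes rooted at its children. Splitting closed walks at their returns to the root shows that, if $s<\rho$, the value is
\[
\phi(s):=\frac1{\rho-s}.
\]
In particular a single vertex has value $a$. A path with $L-1$ vertices, rooted at an end, has a value $\theta_L$ which increases to $\theta$ as $L\to\infty$.

\begin{lem}\label{lem:dense}
The closure $V$ of the set of finite values of bushes contains $[\theta,\infty)$.
\end{lem}

\begin{proof}
We know that $0,a,\theta\in V$. Let $V^*:=V\cup\{1\}$ if loops are allowed, and $V^*:=V$ otherwise. Let $\Sigma$ be the set of sums of $d-2$ elements of $V^*$. By continuity, $\phi(t+s)\in V$ whenever $t\in V$, $s\in\Sigma$ and $t+s<\rho$.

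To approximate a number $t_0$, we look for $s_n\in\Sigma$ such that all the numbers
\begin{equation}\label{eq:greedy}
t_{n+1}:=y_n-s_n,\qquad\text{where }y_n:=\rho-1/t_n,
\end{equation}
are positive. Then $t_n=\phi(t_{n+1}+s_n)$. Given $j\ge1$, put $f_j:=0$ and $f_n:=\phi(f_{n+1}+s_n)$ for $n<j$. We have $f_n\in V$ and $f_n<t_n$, and the errors $e_n:=t_n-f_n$ satisfy
\begin{equation}\label{eq:error}
e_n=t_nf_ne_{n+1}\qquad(0\le n<j).
\end{equation}

\smallskip\noindent\textbf{(a)} \emph{The case $\theta+a\le1$.}
Call \emph{chain} a finite nondecreasing sequence which starts at $0$ and has increments at most $1-\theta$. If a set contains a chain ending at $x$, then the sums of $i$ of its elements contain a chain ending at $ix$.

We claim that $V^*$ contains a chain ending at or beyond $m:=(\rho-2)/(d-2)<1$. If loops are allowed, take $0,a,\theta,1$. Otherwise $\rho^2<4(d-1)$. Suppose that $V$ contains a chain ending at $x<m$. Then $(d-1)x<\rho-1$. Since $\phi(0)=a\le1-\theta$ and $\phi$ is increasing and $1$-Lipschitz on $[0,\rho-1]$, the set $V$ contains a chain ending at $\phi((d-1)x)$. Iterate this, starting from $x=0$. If the iterates stayed below $m$, they would increase to a real root of $(d-1)x^2-\rho x+1$, and there is none. The claim follows.

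So $\Sigma$ contains a chain ending at or beyond $\rho-2$. If $t_n\in[\theta,1]$, then $y_n\in[\theta,\rho-1]$, and the first term $s_n$ of this chain with $s_n\ge y_n-1$ gives $t_{n+1}\in[\theta,1]$. Hence, for $t_0\in[\theta,1]$, we can keep all the $t_n$ in $[\theta,1]$. Then \eqref{eq:error} gives $e_n\le(1-e_n)e_{n+1}$, that is, $1/e_n\ge1+1/e_{n+1}$. Thus $e_0\le1/j$, and $[\theta,1]\subseteq V$.

Suppose that there is a largest $M\ge1$ with $[\theta,M]\subseteq V$. Then $V$ contains a chain ending at $M$, so $[\theta,M]+\Sigma\supseteq[\theta,(d-1)M]$. Since $\rho-1/M<d-1/M\le(d-1)M$, every $t$ slightly larger than $M$ satisfies $\rho-1/t\in[\theta,(d-1)M]$. Hence $t=\phi(\rho-1/t)\in V$, a contradiction. As $V$ is closed, it contains $[\theta,\infty)$.

\smallskip\noindent\textbf{(b)} \emph{The case $b:=\theta+a>1$.}
Here we use Shearer's rule \cite{Sh}. By \eqref{eq:theta}, $b<2\theta<1/\theta$. Moreover
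\[
(\rho-a)b-2=(a-\theta)(1/\theta-b)<0,
\]
so $\rho-a<2/b<2$. Let $t_0>\theta$. In \eqref{eq:greedy} choose $s_n:=a$ if $y_n>b$, and $s_n:=0$ otherwise. Then $t_n>\theta$ for all $n$.

If $t_{n+1}>b$, then $s_n=a$ and $t_n-t_{n+1}=t_n+1/t_n-\rho+a\ge2-\rho+a>0$. So $t_n\le b$ for some $n$. If $t_n\le b$, then $t_{n+1}\le b$, because $y_n-a\le\rho-a-1/b<1/b<b$. Since $t_{n+1}\in V$ implies $t_n\in V$, we may assume that all the $t_n$ lie in $(\theta,b]$. Then $s_n=a$ for infinitely many $n$, since otherwise $t_n$ would increase to $1/\theta>b$.

Let $\Delta(t):=t(\rho-t)-1$, which is positive on $(\theta,1/\theta)$, and let $\Pi_n:=(t_0\cdots t_{n-1})^2$. Since $\Delta(t_n)=t_n^2\Delta(y_n)$,
\[
\Pi_n\Delta(t_n)-\Pi_{n+1}\Delta(t_{n+1})=\Pi_{n+1}\,s_n(\rho+s_n-2y_n).
\]
The right-hand side vanishes if $s_n=0$. If $s_n=a$, it is at least $\Pi_{n+1}\,a(2/b-\rho+a)$, because $y_n\le\rho-1/b$. Summing over $n$, we get $\sum_{n\colon s_n=a}\Pi_{n+1}<\infty$, whence $\liminf_j\Pi_j=0$. By \eqref{eq:error}, $e_0\le b\,\Pi_j$. Therefore $t_0\in V$.
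\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:blocks}]
\textbf{Step 1: links.}
A \emph{link} of length $2L$, where $L\ge2$, is a path $z_0,\dots,z_{2L}$ together with a bush whose root is joined to $z_L$ by an edge. We call $z_0$ and $z_{2L}$ the \emph{terminals}, and the other vertices \emph{inner}. With $A:=\{z_0,z_{2L}\}$, let $R(\lambda):=\Phi_A(z_0,z_0)$ and $T(\lambda):=\Phi_A(z_0,z_{2L})$. These quantities do not change when the terminals are exchanged.

Let $s<\rho-2\theta_L$ be the value of the bush. Splitting walks at their first and last visits to $z_L$, we find
\[
T(a)=\frac{(a\theta_2\cdots\theta_L)^2}{1-a(s+2\theta_L)},\qquad R(a)=a\theta_L+T(a),
\]
where $a\theta_L$ accounts for the walks which do not reach $z_L$. As $s$ runs through $[\theta,\rho-2\theta_L)$, the expression for $T(a)$ increases continuously to infinity. Its initial value is at most $\theta^{2L}/(1-3a\theta)$, which tends to $0$ as $L\to\infty$.

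Since $3a\theta<1$, we can fix $\tau>0$ with $3a\theta+(3+2\sqrt2)\tau<1<3a\theta+6\tau$. Next fix positive numbers $\sigma_-<a\theta+\tau<\sigma_+$, $\tau_-<\tau<\tau_+$ and $\gamma<1$ such that
\begin{equation}\label{eq:window}
3\sigma_++2\sqrt2\,\tau_+<1<3\sigma_-+3\gamma\tau_-=:\kappa.
\end{equation}
By Lemma~\ref{lem:dense} there is $L_0$ such that, for every $L\ge L_0$, some link $E_L$ of length $2L$ satisfies
\begin{equation}\label{eq:tuned}
\sigma_-<R(\mu)<\sigma_+,\qquad\tau_-<T(\mu)<\tau_+
\end{equation}
for $\mu=a$. The restriction of $K$ to the inner vertices is a finite irreducible matrix. Its spectral radius is less than $1/a$, because $T(a)<\infty$. Hence $R$ and $T$ are continuous near $a$, and \eqref{eq:tuned} holds for all $\mu$ in an interval $[a_L^-,a_L^+]$ with $0<a_L^-<a<a_L^+$.

For such $\mu$, positive values at the terminals have a unique \emph{$\mu$-extension}, that is, an extension $h$ to $E_L$ with $\mu Kh=h$ at the inner vertices. It is positive, and
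\begin{equation}\label{eq:extension}
\mu h(z_1)=R(\mu)h(z_0)+T(\mu)h(z_{2L}).
\end{equation}

\smallskip\noindent\textbf{Step 2: parameters in $\cD$.}
Let $\{L_n\}_{n\ge1}$ be integers, all at least $L_0$. Root $\T_3$ at a vertex $o$ and call its vertices \emph{nodes}; the \emph{level} of a node is its distance from $o$ in $\T_3$. Build $Y$ by replacing each edge between levels $n-1$ and $n$ with a copy of $E_{L_n}$. Let $H$ consist of $o$ and one of the three isomorphic branches of $Y$ at $o$. All degrees are at most $d$, and $\cD(H)=\cD(Y)$ by Lemma~\ref{lem:criteria}(2).

Suppose that $a^-_{L_n}<\lambda<a^+_{L_n}$ for all $n$. Let $g_\lambda:=2^{-n/2}$ at the nodes of level $n$, and take its $\lambda$-extension to all links. By \eqref{eq:window}--\eqref{eq:extension}, at every node $x$,
\[
\lambda Kg_\lambda(x)\le(3\sigma_++2\sqrt2\,\tau_+)\,g_\lambda(x)\le g_\lambda(x).
\]
Indeed, the values of $g_\lambda$ at the three nodes adjacent to $x$ in $\T_3$ add up to $2\sqrt2\,g_\lambda(x)$ if $x\ne o$, and to less if $x=o$. So $\lambda\le\lambda_s(Y)$ by \eqref{eq:super}. By the symmetry of the three branches, the restriction of $g_a$ to $H$ satisfies \eqref{eq:blockg}.

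Now let $h:=\gamma^n$ at the nodes of level $n$, and take its $a_L^-$-extension to each copy of $E_L$. At the nodes, $\lambda Kh\ge\kappa h$. At the inner vertices of a link between levels $n-1$ and $n$ we have $\lambda Kh=(\lambda/a^-_{L_n})h$ and $h\le C_{L_n}\gamma^n$, where the constant $C_L$ does not depend on $n$ or on the sequence $\{L_n\}$. Suppose in addition that
\begin{equation}\label{eq:slow}
\sup_n\frac{C_{L_n}\gamma^n}{\lambda-a^-_{L_n}}<\infty.
\end{equation}
For small $\varepsilon>0$, the function $u:=\varepsilon h$ is at most $1-1/\kappa$ at the nodes and, for every $n$, at most $1-a^-_{L_n}/\lambda$ at those inner vertices. Hence $\lambda Ku\ge u/(1-u)$ everywhere. By (F2) there is global survival, so $\lambda\in\cD(Y)$.

\smallskip\noindent\textbf{Step 3: parameters outside $\cD$.}
Call $L$ \emph{frequent} if there are infinitely many $j$ such that $L_n=L$ for all $n\in[2^j,2^{j+1})$. We claim that in this case
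\[
\cD(Y)\subseteq J_L:=\big[a\,2^{-1/(2L)},\;a\,\tau_-^{-1/(2L)}\big].
\]

Let $\lambda<\min J_L$. Take $j$ as above and $n:=2^{j+1}-1$. Consider the walks from $o$ stopped at their first visit to a node of level $n$. By \eqref{eq:stop} applied to $g_a$, their total weight at parameter $a$ is at most $2^{n/2}$. Each has length at least $2L\cdot2^j\ge Ln$. Hence, at parameter $\lambda$, the process started at $o$ reaches level $n$ with probability at most $(\sqrt2(\lambda/a)^L)^n$. This tends to $0$ as $j\to\infty$. So the process almost surely stays in a finite set, and $\lambda\notin\cD(Y)$.

Let $\lambda>\max J_L$. Walks between the terminals of $E_L$ have length at least $2L$, so $T(\lambda)\ge(\lambda/a)^{2L}\tau_->1$. On $E_L$ alone, $\Phi_{\{z_0\}}(z_0,z_0)\ge T(\lambda)^2>1$, so the BRW on $E_L$ survives locally by (F3). Hence, in $Y$, $w$ is bounded away from zero on the terminals of the copies of $E_L$. These include infinitely many entire levels. A process which visits infinitely many sites therefore visits infinitely many of these terminals, and survives locally by Lemma~\ref{lem:criteria}. A surviving process which visits finitely many sites also survives locally. So $\lambda\notin\cD(Y)$.

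\smallskip\noindent\textbf{Step 4: conclusion.}
The intervals $J_L$ shrink to $\{a\}$. Choose $L\ge L_0$ with $J_L\subseteq J$ and take $L_n=L$ for all $n$. Then \eqref{eq:slow} is automatic, so $(a_L^-,a_L^+)\subseteq\cD(H)\subseteq J$. This proves (2). For (3), take the first link of this $H$, with the restriction of $g_a$. It satisfies \eqref{eq:blockg}, and $a\le\lambda_s(E_L)\le\max J_L$ by \eqref{eq:super} and Step 3.

For (1), let $\{\ell_j\}_{j\ge0}$ be a sequence in $\{L_0,L_0+1,\dots\}$ which takes each of these values infinitely often. For $2^j\le n<2^{j+1}$ put
\[
L_n:=\begin{cases}
\ell_j&\text{if }C_{\ell_j}\gamma^{2^j}\le a-a^-_{\ell_j},\\
L_0&\text{otherwise.}
\end{cases}
\]
Then \eqref{eq:slow} holds for $\lambda=a$, and every $L\ge L_0$ is frequent. Hence $a\in\cD(H)\subseteq\bigcap_LJ_L=\{a\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
For any BRW, $(\lambda_w,\lambda_s]\subseteq\cD\subseteq[\lambda_w,\infty)$ by (F1) and (F3). For a fixed $o$, the function $\lambda\mapsto v(o)-w(o)$ is a difference of monotone functions, so it has countably many discontinuities. Every continuity point at which it is positive is an interior point of $\cD$. Hence $\cD$ is a countable union of intervals.

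Conversely, let $\alpha,\beta,D$ be as stated. Let $H_0$ be the BRW of Example~\ref{ex:halfline}, rooted at $1$, with $m$ chosen so that $\cD(H_0)=D\cap(0,\beta]$.

Multiplying all rates by a constant divides $\cD$ by that constant. Apply Proposition~\ref{pro:blocks} with $d=3$ at the point $2/5\in(1/(2\sqrt2),\sqrt2/3)$, and multiply the rates by $2/(5a)$. In this way we obtain blocks of types (1) and (2) at every $a>\beta$. They have nearest-neighbour rates bounded by $2/(5\beta)$ and satisfy \eqref{eq:blockg}.

Let $N:=D\cap(\beta,\infty)$. By the Lindel\"of property, the interior of $N$ is the union of the discrepancy sets of countably many blocks of type (2). Add a block of type (1) for each of the countably many remaining points of $N$. List these blocks as $H_1,H_2,\dots$, completing the list with trivial terms if necessary. Let $X$ be the join of $H_0,H_1,\dots$ with rate $1/(4\beta)$. It has bounded nearest-neighbour rates on a tree with degrees at most $3$, and $\cD(X)=D$ by Proposition~\ref{pro:join}.

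Define $g$ on each $H_i$ by \eqref{eq:blockg} or by Example~\ref{ex:halfline}, with $g=1$ at all roots. Then $\beta Kg\le g$ away from the roots, and $\beta Kg(o_i)\le1/2+2\cdot1/4=1$. So $\lambda_s(X)\ge\beta$, and equality holds because $X$ contains $H_0$. Finally, global survival occurs exactly on $D\cup(\beta,\infty)$, whose infimum is $\alpha$.
\end{proof}

Before proving Theorem~\ref{th:threshold} we need a lemma on graphs. A \emph{ray} is a one-way infinite self-avoiding path. A \emph{tripod} is a subgraph, not necessarily induced, formed by three rays which start at the same vertex, the \emph{centre}, and are otherwise disjoint.

\begin{lem}\label{lem:tripod}
Let $B$ be a graph with bounded degrees and let $Z$ be the set of centres of its tripods.
\begin{enumerate}[(1)]
\item If $Z=\emptyset$, then $B$ is recurrent.
\item Every connected component of $B\setminus Z$ is adjacent to at most two vertices of $Z$.
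\end{enumerate}
\end{lem}

\begin{proof}
We use the following form of Menger's theorem. If $A$ is a finite set of vertices in a locally finite, possibly disconnected graph, then either there are three disjoint rays starting in $A$, or some set of at most two vertices meets every ray starting in $A$. It follows from the finite theorem, applied to $A$ and the vertices at distance $n$ from $A$, and from K\"onig's lemma.

(1) We may assume that $B$ is infinite. It does not contain three disjoint rays. Otherwise their union would extend to a spanning tree with at least three ends, and such a tree contains a tripod. Fix $o\in B$, delete the vertices at distance less than $n$ from $o$, and apply Menger's theorem to the sphere of radius $n$. We obtain at most two vertices, at distance at least $n$ from $o$, which meet every ray from $o$. The edges incident with them separate $o$ from infinity, and along a subsequence of $n$ these edge sets are disjoint. The Nash-Williams criterion applies.

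(2) Suppose that a component $C$ is adjacent to three distinct vertices of $Z$. Attach these as leaves to a spanning tree of $C$. Their median is a vertex $x\in C$ joined to them by three paths which share only $x$. Delete any set of at most two vertices other than $x$. One of the three paths is untouched, and so is one ray of a tripod centred at its endpoint. Hence $x$ remains in an infinite component. By Menger's theorem, applied to the neighbours of $x$ in $B\setminus\{x\}$, we get $x\in Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
Suppose that $\lambda\ge\sqrt2/3$ and $\lambda\in\cD$. By Section~\ref{subsec:walk}, $P^v$ is transient. The star with five leaves has norm $\sqrt5>1/\lambda$, so the BRW on it survives, starting from the centre, with some probability $c_*>0$. Hence $w\ge c_*$ at all vertices of degree at least $5$.

Given a tripod $\cT$, let $f_\cT:=2^{-n/2}$ at the vertices at distance $n$ from the centre along $\cT$, and $f_\cT:=0$ outside $\cT$. Then $f_\cT\in\ell^2(X)$ and
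\begin{equation}\label{eq:eigen}
Kf_\cT\ge\frac3{\sqrt2}f_\cT,
\end{equation}
with equality at all vertices only if $X=\cT$.

Suppose that $w=0$. Then all degrees are at most $4$, and $X$ is transient by Rayleigh's principle. By Lemma~\ref{lem:tripod}, $X$ contains a tripod $\cT$, and $X\ne\cT$ because $\cT$ is recurrent. So \eqref{eq:eigen} gives $\|K\|>3/\sqrt2$. This means that $\lambda_s<\lambda$, which contradicts $w=0$.

Thus $w>0$. Fix $0<\varepsilon<\min(c_*,10^{-5})$ and let $r:=w/v$. By Lemma~\ref{lem:criteria} there is $x_*$ with $r(x_*)<\varepsilon$. Let $B$ be the component of $x_*$ in the subgraph induced by $\{r<\varepsilon\}$. On $B$ we have $w<\varepsilon$, so the degrees there are at most $4$. Let $Z$ be the set of centres of the tripods contained in $B$.

\smallskip\noindent\textbf{Step 1.} \emph{With positive probability, the $P^v$-walk from $x_*$ stays in $B$ and visits infinitely many distinct vertices of $Z$.}

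By \eqref{eq:ratio}, $r$ is a supermartingale along the walk. So the walk leaves $B$ with probability at most $r(x_*)/\varepsilon<1$. If it stays in $B$ and meets only finitely many vertices of $Z$, then by transience it eventually stays in one component $C$ of $B\setminus Z$, which must be infinite.

We show that this has probability zero. The graph $C$ contains no tripod. By Lemma~\ref{lem:tripod}(1), the network $C$ with conductances $\lambda v(x)v(y)$ is recurrent. Its transition probabilities dominate those of $P^v$ on $C$. So, from any starting point, the law of the $P^v$-walk restricted to the trajectories in $C$ is dominated by the law of a recurrent walk. As $P^v$ is transient, this restricted law is the zero measure.

\smallskip
For $u\in\{v,w\}$ and $x,y\in Z$, define
\[
U^u(x,y):=\sum\ \prod_{i=0}^{n-1}\lambda(1-u(x_i)),
\]
where the sum is over the walks $x=x_0,\dots,x_n=y$ with $n\ge1$ and $x_1,\dots,x_{n-1}\in B\setminus Z$. The probability that the $P^u$-walk from $x$ begins with one of these walks is $U^u(x,y)u(y)/u(x)$. In particular $U^w(x,x)\le1$. Since $v\ge w$, we have $U^v(x,y)\le\frac{1-v(x)}{1-w(x)}U^w(x,y)$. It follows that
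\begin{equation}\label{eq:diag}
U^v(x,y)\le U^w(x,y),\qquad 1-U^v(x,x)\ge v(x)-w(x)\ge v(x)/2.
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{For distinct $x,y\in Z$ we have $U^w(x,y)\le720\,w(x)$.}

By reversing walks, $\widetilde U:=U^w(x,y)/(1-w(x))$ is symmetric in $x$ and $y$. It is therefore enough to prove that $\widetilde U\le720\,w(x)$ when $w(x)\le w(y)$. Take a tripod $\cT\subseteq B$ centred at $x$ and put $f:=f_\cT$.

On $B$, equation \eqref{eq:fixed} gives $w\ge\lambda(1-\varepsilon)Kw\ge0.45\,Kw$. Let $w_0=w(x),w_1,\dots$ be the values of $w$ along a ray of $\cT$. Then $w_1\le w_0/0.45$ and, for $n\ge1$,
\[
w_{n+1}\le\frac{w_n}{0.45}-w_{n-1}\le\Big(\frac1{0.45}-0.45\Big)w_n\le1.8\,w_n.
\]
So $w_n\le2\cdot1.8^n\,w(x)$, and $\sum_zf(z)^2w(z)\le(1+6\sum_{n\ge1}0.9^n)\,w(x)=55\,w(x)$.

We apply \eqref{eq:dirichlet} to the $P^w$-walk on $X$ and to $h:=f/w$. By \eqref{eq:eigen}, $\lambda Kf\ge f$. Using \eqref{eq:fixed}, the right-hand side of \eqref{eq:dirichlet} equals
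\[
\sum_zf(z)^2\,\frac{\lambda Kw(z)}{w(z)}-\sum_zf(z)\,\lambda Kf(z)\le\sum_z\frac{f(z)^2w(z)}{1-w(z)}\le60\,w(x).
\]
Since $h(x)=1/w(x)$ and $0\le h(y)\le2^{-1/2}/w(x)$, the left-hand side is at least
\[
\frac{w(x)^2}{1-w(x)}\cdot U^w(x,y)\frac{w(y)}{w(x)}\cdot\frac{(1-2^{-1/2})^2}{w(x)^2}\ge\frac{\widetilde U}{12}.
\]
Hence $\widetilde U\le720\,w(x)$.

\smallskip\noindent\textbf{Step 3.} For distinct $x,y\in Z$ let $Q(x,y):=U^v(x,y)/(1-U^v(x,x))$, and let $Q(x,x):=0$. The probability that the $P^v$-walk from $x$ reaches $Z\setminus\{x\}$ without leaving $B$, and does so first at $y$, is $Q(x,y)v(y)/v(x)$.

By Lemma~\ref{lem:tripod}(2), each edge at $x$ is the first edge of walks counted in $U^v(x,y)$ for at most one $y\ne x$. So every row of $Q$ has at most four nonzero entries. By \eqref{eq:diag} and Step 2,
\[
\sum_yQ(x,y)\le\frac{4\cdot720\,w(x)}{v(x)/2}\le5760\,\varepsilon<\frac12.
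\]
Therefore the walk from $x\in Z$ visits more than $n$ distinct vertices of $Z$ without leaving $B$ with probability at most
\[
\sum_yQ^n(x,y)\frac{v(y)}{v(x)}\le\frac{2^{-n}}{v(x)}.
\]
This tends to $0$ for every $x\in Z$, which contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graphs} and Remark~\ref{rem:unbounded}]
A graph with degrees at most $d$ has $\|K\|\le d$. A tree with degrees at most $d$ is a subgraph of $\T_d$, so it has $\|K\|\le2\sqrt{d-1}$. By the first paragraph of the proof of Theorem~\ref{th:general} and by Theorem~\ref{th:threshold}, $\cN$ is a countable union of intervals contained in $(\lambda_s,\sqrt2/3)$. So the conditions are necessary.

Conversely, let $\beta$ and $N$ be as stated. As in the proof of Theorem~\ref{th:general}, but without rescaling, Proposition~\ref{pro:blocks} gives countably many blocks at points of $N$ whose discrepancy sets have union $N$. Add a sequence of blocks of type (3), at points larger than $\beta$, whose local critical parameters tend to $\beta$. These are finite, so their discrepancy sets are empty. All blocks have degrees at most $d$, and in case (2) they have no loops.

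Define $\vartheta\in(0,1)$ by $\vartheta+1/\vartheta=1/\beta$. Since $\beta<\sqrt2/3$, we have $\beta\vartheta<1/3$. Choose $\ell\ge2$ so large that $\beta(\vartheta+\vartheta^{\ell-1})\le1/3$. List the blocks as $H_0,H_\ell,H_{2\ell},\dots$, let the other $H_i$ be trivial, and let $X$ be the join with rate $1$. Its degrees are at most $d$, and $\cD(X)=N$ by Proposition~\ref{pro:join}.

The finite blocks give $\lambda_s(X)\le\beta$. For the reverse inequality, define $g$ on the blocks by \eqref{eq:blockg}, and put
\[
g(o_{j\ell+i}):=\frac{\vartheta^i+\vartheta^{\ell-i}}{1+\vartheta^\ell}\qquad(j\in\N,\ 0\le i\le\ell).
\]
Then $\beta Kg=g$ at the trivial $H_i$, $\beta Kg\le g$ at the non-root vertices of the blocks, and $\beta Kg(o_{j\ell})\le1/3+2/3=g(o_{j\ell})$. So $\lambda_s(X)=\beta$ and $\cN(X)=N$. This proves (2).

For (1) it remains to remove the loops. On $X\times\{1,\dots,2d\}$, join $(x,i)$ to $(y,i)$ whenever $x$ and $y$ are distinct neighbours in $X$. On each fibre $\{x\}\times\{1,\dots,2d\}$, add $k_{xx}$ disjoint perfect matchings between its two halves. Let $X'$ be a connected component. It is a simple graph with degrees at most $d$. The first coordinate maps the BRW on $X'$ to the BRW on $X$. Since the fibres are finite, this map preserves both global and local survival. Hence $X'$ has the same $\lambda_s$ and $\cN$ as $X$.

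For Remark~\ref{rem:unbounded}, take $\beta=0$ and $\ell=1$, and build each block without loops by choosing its degree bound large enough. The join is a locally finite tree with $\cD=N$. The finite blocks force $\lambda_s=0$, so its degrees are unbounded and $\cN=N$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:general} and~\ref{cor:graphs}]
The set $\overline S\setminus S$ consists of the non-interior points of $\R\setminus S$. So it is countable if and only if $\R\setminus S$ is a countable union of intervals. Since $\R\setminus\cS=(-\infty,\lambda_s]\cup\cD$, and $\lambda_s>0$ for bounded rates, necessity follows from Theorems~\ref{th:general} and~\ref{th:graphs}.

For sufficiency in Corollary~\ref{cor:general}, choose $\beta>0$ with $S\subseteq(\beta,\infty)$ and apply Theorem~\ref{th:general} with $\alpha=\beta$ and $D=(\beta,\infty)\setminus S$. For Corollary~\ref{cor:graphs}, apply Theorem~\ref{th:graphs} with $N=(\beta,\infty)\setminus S$, where $\beta=1/d$ for graphs and $\beta=1/(2\sqrt{d-1})$ for trees.
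\end{proof}

\end{document}
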